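\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Bochner--Riesz means for the twisted Laplacian]{A short proof of the
Bochner--Riesz theorem\\ for the twisted Laplacian in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jeong, Lee, and Ryu proved that the Bochner--Riesz means of order $\delta$ for
the twisted Laplacian on $\R^2$ are uniformly bounded on $L^p$,
$1\le p\le\infty$, when $\delta>\max(0,|1-2/p|-1/2)$. We give a short,
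self-contained proof. It rests on Plancherel's theorem and an energy estimate
for an ordinary differential equation, and uses neither kernel asymptotics nor
the Carleson--Sj\"olin theorem. It also reduces the $\varepsilon$-loss in the
underlying $L^4$ estimate to the fourth root of a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Consider the twisted Laplacian
\[
\cL=-\sum_{j=1}^d\Big(\big(\partial_{x_j}-\tfrac i2y_j\big)^2
+\big(\partial_{y_j}+\tfrac i2x_j\big)^2\Big),\qquad (x,y)\in\R^d\times\R^d.
\]
The space $L^2(\R^{2d})$ is the orthogonal sum of its eigenspaces, and the
eigenvalues are the numbers $\mu=2k+d$, $k=0,1,2,\dots$ (see \cite{Th93}).
Writing $\Pi_\mu$ for the corresponding projections, one defines the
Bochner--Riesz means by
\[
S_\lambda^\delta(\cL)=\sum_\mu\Big(1-\frac\mu\lambda\Big)_+^\delta\,\Pi_\mu,
\qquad \lambda>0.
\]
The question of their convergence in $L^p$ leads to the estimate
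\begin{equation}\label{uniform}
\sup_{\lambda>0}\|S_\lambda^\delta(\cL)\|_{L^p(\R^{2d})\to L^p(\R^{2d})}<\infty.
\end{equation}

For the ordinary Laplacian on $\R^n$ and $p\ne2$, the analogous estimate
requires
\[
\delta>\delta_\circ(p,n):=\max\Big(0,\ n\Big|\frac12-\frac1p\Big|-\frac12\Big),
\]
and the Bochner--Riesz conjecture asserts that this is enough. The planar case
is the theorem of Carleson and Sj\"olin \cite{CS72}, of which Fefferman
\cite{F73} and C\'ordoba \cite{C79} gave other proofs. A proof for $n=3$ was
recently announced in \cite{O26}.

By transplantation \cite{KST}, the condition $\delta>\delta_\circ(p,2d)$ is
necessary for \eqref{uniform} when $p\neq 2$. Its sufficiency for $p$ far
enough from $2$ was established in \cite{Th93, RRT97, SZ98}, using
$L^2$--$L^p$ bounds for $\Pi_\mu$. The sharp form of those bounds, found by
Koch and Ricci \cite{KR07}, shows that for $d=1$ this method stops at $p=6$,
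short of the critical exponent $4$. Lee and Ryu \cite{LR22} reached the full
planar range for local estimates by applying the theory of oscillatory integral
operators to an asymptotic expansion of the kernel. The global problem in the
plane was then solved by Jeong, Lee, and Ryu \cite{JLR25}. From now on $d=1$
and $\delta_\circ(p)=\delta_\circ(p,2)$.

\begin{thm}[\cite{JLR25}]\label{thm:main}
The estimate \eqref{uniform} holds on $\R^2$ for all $1\le p\le\infty$ and
$\delta>\delta_\circ(p)$.
\end{thm}

The argument of \cite{JLR25} starts from the local theorem of \cite{LR22}. The
expansion of the kernel degenerates where $|z-z'|=2\sqrt\lambda$, and near that
set the kernel is decomposed in distance and in angle, and rescaled, until the
Carleson--Sj\"olin theorem applies to each piece.

The purpose of this note is to prove Theorem \ref{thm:main} without any of
these tools. Let $u$ be the part of $f$ in a smooth spectral window near
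$\lambda$. The norm $\|u\|_4$ is determined by the Fourier transform of
$|u|^2$, which is the restriction to the diagonal $a=b$ of the ambiguity
function $A(a,b)$ of $u$, written in suitable coordinates. We make three
observations.
\begin{enumerate}
\item Since $|u|^2\ge0$, only the frequencies $|a|\le\sqrt\lambda/2$ need to be
considered. The degeneracy, which reappears here at $|a|=2\sqrt\lambda$, is
never met.
\item The function $A(a,\cdot)$ is an approximate eigenfunction of the Hermite
operator and varies slowly in the angle. Hence $|A(a,a)|^2$ is controlled by
averages over a disc centered at $a$.
\item The group $e^{it\cL}$ acts on $A$ by rotating $b$. This lets us replace
$u$ by $f$ in those averages, and Plancherel's theorem then bounds them by
$\|f\|_4^4$.
\end{enumerate}
Each dyadic range of $|a|$ contributes $O(\|f\|_4^4)$. The resulting $L^4$
bound, Proposition \ref{prop:L4}, has the same power of the logarithm as
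C\'ordoba's Euclidean bound \cite{C79}.

Several of the ideas have earlier sources. Squaring and applying Plancherel's
theorem is the classical way to treat $L^4$ in the plane \cite{F73, C79}.
Matching each dyadic frequency range of a squared function with its own scale
in phase space is modeled on the wave envelope estimates of Guth, Wang, and
Zhang \cite{GWZ20}; see \cite{GMO25} for their use in Bochner--Riesz problems,
and \cite{BGNO24} for a Wigner transform approach to weighted extension
inequalities. The link between $\cL$ and ambiguity functions is classical
\cite{Fo89, Th93}, and the coordinates $(a,b)$ express the separation of
guiding center and cyclotron motion familiar from the physics of Landau levels
\cite{KH84}. The formula \eqref{sussman} is a case of Sussman's identity
\cite{Su62}, and Lemma \ref{lem:low} is a variant of Wiener's principle that a
positive definite function is controlled by its values near the origin. All
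that we need of these is proved below. The only special facts we quote are the
standard formulas \eqref{proj}, \eqref{rec}, and \eqref{heat}.

\medskip

\noindent{\it Organization.}
Section \ref{sec2} derives Theorem \ref{thm:main} from an $L^4$ estimate for
spectral windows. Section \ref{sec3} derives that estimate from two bounds near
the diagonal, Propositions \ref{prop:mean} and \ref{prop:avg}, which are proved
in Section \ref{sec4}.

\medskip

\noindent{\it Notations.}
Constants implicit in $\lesssim$ are absolute, except in the proof of Theorem
\ref{thm:main}, where they may depend on $\delta$. The operator norm on
$L^p(\R^2)$ is $\|\cdot\|_{p\to p}$. For $z,w\in\R^2$ we put
$z\wedge w=z_1w_2-z_2w_1$ and
\[
\cF g(\xi)=\int_{\R^2}e^{-i\xi\wedge z}g(z)\,dz.
\]
This is the Fourier transform followed by a rotation, so
$\|\cF g\|_2=2\pi\|g\|_2$. We denote by $R_\theta$ the rotation through the
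angle $\theta$, and we set $\partial_\theta=z_1\partial_2-z_2\partial_1$ and
$H=-\Delta+|z|^2/4$. Thus $\cL=H-i\partial_\theta$.

\section{Reduction to an $L^4$ estimate for spectral windows}\label{sec2}

Let $\fB$ be the set of $\psi\in C^2(\R)$ which are supported in $[-2,2]$ and
satisfy $\|\psi\|_{C^2}\le1$. Given parameters $\lambda$ and $M$, we write
\[
D=\frac{\cL-\lambda}{M},\qquad 1\le M\le\lambda.
\]
The theorem follows from two estimates for $\psi(D)$. The first is the main
point, and the second is routine.

\begin{prop}\label{prop:L4}
If $\psi\in\fB$, then
$\|\psi(D)\|_{4\to4}\lesssim\big(\log(2\lambda/M)\big)^{1/4}$.
\end{prop}

\begin{prop}\label{prop:Linf}
If $\psi\in\fB$ and $1\le p\le\infty$, then
$\|\psi(D)\|_{p\to p}\lesssim(\lambda/M)^{1/2}$.
\end{prop}

\subsection{Dyadic decomposition}
We first take both propositions for granted.

\begin{proof}[Proof of Theorem \ref{thm:main}]
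Choose a real $\beta\in C_c^\infty((-2,-1/2))$ with
$\sum_{j\in\Z}\beta(2^jt)=1$ for $t<0$, and let $\psi(t)=|t|^\delta\beta(t)$.
Then
\[
S_\lambda^\delta(\cL)=\sum_{j\ge0}2^{-j\delta}\,T_j,\qquad
T_j=\psi\Big(\frac{\cL-\lambda}{2^{-j}\lambda}\Big).
\]
We claim that
\[
\|T_j\|_{2\to2}\lesssim1,\qquad \|T_j\|_{4\to4}\lesssim(1+j)^{1/4},\qquad
\|T_j\|_{\infty\to\infty}\lesssim2^{j/2}.
\]
The first bound is clear. If $2^j\le\lambda$, the others are Propositions
\ref{prop:L4} and \ref{prop:Linf} with $M=2^{-j}\lambda$. If $2^j>\lambda$,
the multiplier defining $T_j$ vanishes outside $(\lambda-2,\lambda)$. So either
$T_j=0$, or $T_j=c\,\Pi_\mu$ with $|c|\lesssim1$ and $1\le\mu<2^j$. Since
$\Pi_\mu$ is a fixed multiple of $\psi_0(\cL-\mu)$ for a fixed $\psi_0\in\fB$,
the two propositions with $(\lambda,M)=(\mu,1)$ give the claim in this case
too.

By the Riesz--Thorin theorem and duality,
$\|T_j\|_{p\to p}\lesssim(1+j)^{1/4}2^{j\delta_\circ(p)}$ for
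$1\le p\le\infty$. We can therefore sum in $j$ when $\delta>\delta_\circ(p)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Linf}}
Let $\varphi_k(z)=L_k(|z|^2/2)e^{-|z|^2/4}$, where $L_k$ is the Laguerre
polynomial of degree $k$. We recall from \cite{Th93} the kernel of
$\Pi_{2k+1}$, the orthogonality relations, and the three-term recurrence:
\begin{gather}
\label{proj}
\Pi_{2k+1}(z,z')=\frac1{2\pi}\,\varphi_k(z-z')\,e^{\frac i2z\wedge z'},\qquad
\int_{\R^2}\varphi_k\varphi_l=2\pi\delta_{kl},\\
\label{rec}
\tfrac12|z|^2\varphi_k=(2k+1)\varphi_k-(k+1)\varphi_{k+1}-k\varphi_{k-1}.
\end{gather}
Put $m_k=\psi((2k+1-\lambda)/M)$ and $K=\sum_{k\ge0}m_k\varphi_k$. By
\eqref{proj} and Young's inequality, $\|\psi(D)\|_{p\to p}\le\|K\|_1$. By
\eqref{rec},
\[
\tfrac12|z|^2K=\sum_{k\ge0}c_k\varphi_k,\qquad
c_k=-k(m_{k+1}-2m_k+m_{k-1})-(m_{k+1}-m_k).
\]
Both $m_k$ and $c_k$ vanish unless $|2k+1-\lambda|\le2M+2$. For these $O(M)$
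values of $k$ we have $|m_k|\le1$ and $|c_k|\lesssim\rho^2$, where
$\rho=\sqrt\lambda/M$. The Cauchy--Schwarz inequality and orthogonality give
\[
\|K\|_1\lesssim\rho\,\big\|(1+\rho^{-2}|z|^2)K\big\|_2
\lesssim\rho\sqrt M=(\lambda/M)^{1/2}. \qed
\]

\section{Dyadic decomposition of $\cF(|u|^2)$}\label{sec3}

We turn to Proposition \ref{prop:L4}. Let $\cV$ be the space of polynomials
multiplied by $e^{-|z|^2/4}$. It is dense in $L^4$, and $\psi(D)$ is bounded on
$L^4$ by Proposition \ref{prop:Linf}, so it suffices to consider $f\in\cV$. The
symmetric operator $\cL$ maps $\cV$ to itself without raising the degree of the
polynomial. Hence each element of $\cV$ is a finite sum of eigenfunctions in
$\cV$, and every function of $\cL$ preserves $\cV$. In particular, all the
integrals below converge absolutely.

\subsection{Removing the high frequencies}

\begin{lem}\label{lem:low}
For $u\in\cV$,
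\[
\|e^{-\cL/\lambda}u\|_4^4\lesssim
\int_{|a|\le\sqrt\lambda/2}\big|\cF(|u|^2)(a)\big|^2\,da.
\]
\end{lem}

\begin{proof}
The heat kernel is (see \cite{Th93})
\begin{equation}\label{heat}
e^{-t\cL}(z,z')=(4\pi\sinh t)^{-1}e^{-\frac14|z-z'|^2\coth t}\,
e^{\frac i2z\wedge z'}.
\end{equation}
Let $\gamma(z)=(4\pi)^{-1}e^{-|z|^2/4}$, and write
$g_\lambda(z)=\lambda g(\sqrt\lambda\,z)$. Since $\sinh t\ge t$ and
$\coth t\ge1/t$, we have $|e^{-\cL/\lambda}u|\le\gamma_\lambda*|u|$, and so
$|e^{-\cL/\lambda}u|^2\le\gamma_\lambda*|u|^2$.

Fix an even Schwartz function $\phi\ge0$, not identically zero, with $\cF\phi$
supported in $\{|\xi|\le1/2\}$. Then
\[
\gamma*\phi(z)=\gamma(z)\int\cosh(z\cdot w/2)\,e^{-|w|^2/4}\phi(w)\,dw
\gtrsim\gamma(z).
\]
Consequently $|e^{-\cL/\lambda}u|^2\lesssim(\gamma*\phi)_\lambda*|u|^2$. The
function $\cF[(\gamma*\phi)_\lambda]$ is $O(1)$ and vanishes for
$|a|>\sqrt\lambda/2$, so the lemma follows from Plancherel's theorem.
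\end{proof}

\subsection{The ambiguity function}
To a pair $(a,b)\in\R^2\times\R^2$ we associate
\begin{equation}\label{coord}
w=b-a,\qquad \xi=\tfrac12(a+b),
\end{equation}
so that $da\,db=dw\,d\xi$. For $u,v\in\cV$ we define
\begin{equation}\label{defA}
A_{u,v}(a,b)=\int e^{-i\xi\wedge z}\,u(z+\tfrac w2)\,
\overline{v(z-\tfrac w2)}\,dz.
\end{equation}
Note that $A_{u,u}(a,a)=\cF(|u|^2)(a)$. We shall use the commuting operators
\[
X=M^{-1}\partial_\theta,\qquad Y=M^{-1}(H-\lambda),
\]
which always act on $A_{u,v}(a,b)$ in the variable $b$.

\begin{lem}\label{lem:alg}
For $u,v\in\cV$ and $t\in\R$,
\begin{gather}
\label{XY}
XA_{u,v}=\tfrac i2(A_{Du,v}-A_{u,Dv}),\qquad
YA_{u,v}=\tfrac12(A_{Du,v}+A_{u,Dv}),\\
\label{flow}
A_{e^{itD}u,\,e^{itD}v}(a,b)=A_{u,v}(a,R_{2t/M}\,b).
\end{gather}
\end{lem}

\begin{proof}
The twisted translations $\tau_au(z)=e^{\frac i2a\wedge z}u(z+a)$ commute with
$\partial_1-\frac i2z_2$ and with $\partial_2+\frac i2z_1$, hence with $\cL$.
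The reflection $z\mapsto-z$ also commutes with $\cL$. Substituting
$z\to z+\xi$ in \eqref{defA}, and then $z\to z-b$, we obtain
\[
A_{u,v}(a,b)=\int(\tau_zu)(b)\,\overline{(\tau_av)(z)}\,dz
=\int u(z)\,\overline{(\tau_z\tau_av)(-b)}\,dz.
\]
The first expression gives $A_{\cL u,v}=(H-i\partial_\theta)A_{u,v}$. The
second, in which the function of $b$ is conjugated, gives
$A_{u,\cL v}=(H+i\partial_\theta)A_{u,v}$. Subtracting and adding these
identities yields \eqref{XY}.

By sesquilinearity, it suffices to check \eqref{flow} when $Du=\kappa u$ and
$Dv=\kappa'v$. In that case
$\partial_\theta A_{u,v}=\frac i2M(\kappa-\kappa')A_{u,v}$ by \eqref{XY}, so
both sides equal $e^{it(\kappa-\kappa')}A_{u,v}(a,b)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:L4}}
We need two estimates near the diagonal. The first passes from a point to an
average, and the second bounds the average.

\begin{prop}\label{prop:mean}
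Let $|a|\le\sqrt\lambda/2$ and $s=s(a):=\max(|a|/M,\lambda^{-1/2})$. Every
$F\in C^\infty(\R^2)$ satisfies
\[
|F(a)|^2\lesssim s^{-2}\sum_{j=0}^3\sum_{k=0}^1
\int_{|b-a|\le2s}|X^jY^kF(b)|^2\,db.
\]
\end{prop}

\begin{prop}\label{prop:avg}
Let $f\in\cV$ and $\psi_1,\psi_2\in\fB$. For every $s>0$,
\[
\iint_{|a|\le Ms,\ |b-a|\le2s}\big|A_{\psi_1(D)f,\,\psi_2(D)f}(a,b)\big|^2
\,db\,da\lesssim s^2\|f\|_4^4.
\]
\end{prop}

Their proofs are deferred to Section \ref{sec4}. Given $\psi\in\fB$ and
$f\in\cV$, set $\tilde\psi(t)=e^{1+Mt/\lambda}\psi(t)$ and $u=\tilde\psi(D)f$.
Then $\psi(D)f=e^{-\cL/\lambda}u$, so Lemma \ref{lem:low} gives
\begin{equation}\label{sum}
\|\psi(D)f\|_4^4\lesssim\sum_{n\ge0}\int_{\Omega_n}|A_{u,u}(a,a)|^2\,da,
\end{equation}
where $s_n=2^n\lambda^{-1/2}$ and
\[
\Omega_n=\big\{a:\ |a|\le\sqrt\lambda/2,\ \ s_n/2<s(a)\le s_n\big\}.
\]
As $s(a)\le\sqrt\lambda/M$, the set $\Omega_n$ is empty unless
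$2^n<2\lambda/M$.

For $a\in\Omega_n$ we have $|a|\le Ms_n$, and we apply Proposition
\ref{prop:mean} to $F=A_{u,u}(a,\cdot)$. By \eqref{XY}, each of the functions
$X^jY^kA_{u,u}$ that occur is a linear combination, with absolute coefficients,
of the $A_{D^lu,D^mu}$ with $0\le l,m\le4$. Since $M\le\lambda$, the functions
$t^l\tilde\psi(t)$, $0\le l\le4$, lie in a fixed multiple of $\fB$. Hence, by
Proposition \ref{prop:avg},
\[
\int_{\Omega_n}|A_{u,u}(a,a)|^2\,da\lesssim s_n^{-2}\sum_{l,m=0}^4\
\iint_{|a|\le Ms_n,\ |b-a|\le2s_n}|A_{D^lu,D^mu}|^2\,db\,da\lesssim\|f\|_4^4.
\]
Inserting this in \eqref{sum}, we get
$\|\psi(D)f\|_4^4\lesssim\log(2\lambda/M)\|f\|_4^4$. \qed

\section{Bounds near the diagonal}\label{sec4}

\subsection{Proof of Proposition \ref{prop:mean}}
Suppose first that $s=\lambda^{-1/2}$. In the plane we have the interior
estimate
\[
|F(a)|^2\lesssim s^{-2}\int_{|b-a|\le s}\big(|F|^2+s^4|\Delta F|^2\big)\,db,
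\]
which follows by testing $\Delta F$ against a smooth truncation of
$\log(|b-a|/s)$. On this disc $|b|\le2\sqrt\lambda$, so the identity
$\Delta F=(|b|^2/4-\lambda)F-MYF$ gives $s^2|\Delta F|\le|F|+|YF|$. This
settles the first case.

Now suppose that $s=|a|/M>\lambda^{-1/2}$. We use polar coordinates
$(r,\theta)$, in which $a=(r_0,\theta_0)$, and set
\[
I=[r_0,r_0+s],\qquad J=[\theta_0,\theta_0+M^{-1}].
\]
Since $r_0=Ms\ge s$, we have $r_0\le r\le2r_0\le\sqrt\lambda$ on $I$.

\subsubsection*{The radial direction}
Fix $\theta$ and let $h(r)=r^{1/2}F(r,\theta)$. Writing the definition of $Y$
in polar coordinates, we find
\[
h''+Vh=-r^{1/2}\big(M\,YF+M^2r^{-2}X^2F\big),\qquad
V(r)=\lambda-\frac{r^2}4+\frac1{4r^2}.
\]
On $I$ we have $M=r_0/s\le\sqrt\lambda/s$ and
$M^2r^{-2}\le s^{-2}\le\sqrt\lambda/s$. Thus
\begin{equation}\label{source}
|h''+Vh|\le r^{1/2}\,\frac{\sqrt\lambda}{s}\,\big(|YF|+|X^2F|\big).
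\end{equation}

Let $g$ solve $g''+Vg=0$ on $I$ with $g(r_0)=0$ and $g'(r_0)=1$. The energy
$(g')^2+Vg^2$ equals $1$ at $r_0$, and its derivative is $V'g^2\le0$. Since
$V\ge3\lambda/4$ on $I$, it follows that
\begin{equation}\label{energy}
|g'|\le1,\qquad |g|\le2\lambda^{-1/2}.
\end{equation}
Take a smooth $\chi$ equal to $1$ near $r_0$ and to $0$ near $r_0+s$, with
$|\chi|+s|\chi'|+s^2|\chi''|\lesssim1$. Two integrations by parts give
\[
h(r_0)=\int_I(h''+Vh)\,\chi g\,dr-\int_Ih\,(2\chi'g'+\chi''g)\,dr.
\]
Using \eqref{source}, \eqref{energy}, and $s>\lambda^{-1/2}$, and dividing by
$r_0^{1/2}$, we obtain
\begin{equation}\label{radial}
|F(r_0,\theta)|\lesssim\frac1s\int_I\big(|F|+|YF|+|X^2F|\big)(r,\theta)\,dr.
\end{equation}

\subsubsection*{The angular direction}
By the fundamental theorem of calculus,
\[
|F(a)|\le M\int_J\big(|F|+|XF|\big)(r_0,\theta)\,d\theta.
\]
We apply \eqref{radial} to $F$ and to $XF$. The polar rectangle $I\times J$
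lies in the disc $|b-a|\le2s$, and on it
$Ms^{-1}\,dr\,d\theta=s^{-2}r_0\,dr\,d\theta\le s^{-2}\,db$. Therefore
\[
|F(a)|\lesssim s^{-2}\sum_{j=0}^3\sum_{k=0}^1\int_{|b-a|\le2s}|X^jY^kF|\,db,
\]
and the Cauchy--Schwarz inequality finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:avg}}
With $w$ and $\xi$ as in \eqref{coord}, consider the norm on $\R^4$ given by
\[
\omega(a,b)=\big(M^2|w|^2+|\xi|^2\big)^{1/2}.
\]
On the region of integration $|w|\le2s$ and $|\xi|\le2Ms$, so
$\omega^2\le8(Ms)^2$ there. It is thus enough to show that
\begin{equation}\label{goal}
Q\big(\psi_1(D)f,\psi_2(D)f\big)\lesssim s^2\|f\|_4^4,\qquad
Q(u,v):=\iint e^{-\omega^2/(Ms)^2}|A_{u,v}|^2\,da\,db.
\end{equation}

\subsubsection*{Separating the two functions}
We begin with the identity
\begin{equation}\label{sussman}
Q(u,v)=\frac{M^2s^4}4\iint e^{-s^2\omega^2/4}\,A_{u,u}\,\overline{A_{v,v}}
\,da\,db.
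\end{equation}
To verify it, write the weight in $Q$ as $g_1(w)g_2(\xi)$, where
$g_1(w)=e^{-|w|^2/s^2}$ and $g_2(\xi)=e^{-|\xi|^2/(Ms)^2}$. Put
$P_u^y(c)=u(c+\frac y2)\overline{u(c-\frac y2)}$. Expand $|A_{u,v}|^2$ as a
double integral in $z,z'$ and integrate in $\xi$. The change of variables
$y=z-z'$, $c_\pm=\frac12(z+z'\pm w)$, whose Jacobian is one, and then
Plancherel's theorem give
\begin{align*}
Q(u,v)&=\int\cF g_2(y)\iint g_1(c_+-c_-)\,P_u^y(c_+)\,\overline{P_v^y(c_-)}
\,dc_+\,dc_-\,dy\\
&=\frac1{(2\pi)^2}\iint\cF g_2(y)\,\cF g_1(\eta)\,\cF P_u^y(\eta)\,
\overline{\cF P_v^y(\eta)}\,d\eta\,dy.
\end{align*}
By \eqref{defA}, $\cF P_u^y(\eta)$ is the value of $A_{u,u}$ at
$(w,\xi)=(y,\eta)$. Since
\[
\cF g_2(y)\,\cF g_1(\eta)=\pi^2M^2s^4\,e^{-s^2(M^2|y|^2+|\eta|^2)/4},
\]
this proves \eqref{sussman}.

\subsubsection*{Undoing the evolution}
Let $f_t=e^{itD}f$. We have $|b|\le|\xi|+|w|/2\le2\omega(a,b)$, and
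$\omega(0,b')\le2M|b'|$ for every $b'$. As $|R_{2t/M}b-b|\le2|t||b|/M$, the
triangle inequality yields
\[
M|w|\le\omega(a,b)\le(1+8|t|)\,\omega(a,R_{-2t/M}\,b);
\]
here we applied $\omega(a,R_{2t/M}\,b)\le(1+8|t|)\,\omega(a,b)$ with $b$
replaced by $R_{-2t/M}\,b$. Hence, by \eqref{flow} and a rotation in $b$,
\[
\iint e^{-s^2\omega^2/4}|A_{f_t,f_t}|^2\,da\,db
\le\iint\exp\Big(-\frac{M^2s^2|w|^2}{4(1+8|t|)^2}\Big)|A_{f,f}|^2\,d\xi\,dw.
\]
For each fixed $w$, Plancherel's theorem and the Cauchy--Schwarz inequality
show that
\[
\int|A_{f,f}|^2\,d\xi=(2\pi)^2\int|f(z+\tfrac w2)|^2\,|f(z-\tfrac w2)|^2\,dz
\le(2\pi)^2\|f\|_4^4.
\]
Integrating in $w$, we get
\[
\iint e^{-s^2\omega^2/4}|A_{f_t,f_t}|^2\,da\,db
\lesssim(1+|t|)^2(Ms)^{-2}\|f\|_4^4.
\]
Together with \eqref{sussman} and the Cauchy--Schwarz inequality, this gives
\[
Q(f_t,f_{t'})\lesssim(1+|t|)(1+|t'|)\,s^2\|f\|_4^4.
\]

Finally, $\psi_j(D)f=(2\pi)^{-1}\int\widehat\psi_j(t)f_t\,dt$, where the
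one-dimensional Fourier transform of $\psi_j\in\fB$ satisfies
$|\widehat\psi_j(t)|\lesssim(1+|t|)^{-2}$. Since $Q(u,v)^{1/2}$ is a weighted
$L^2$ norm of the sesquilinear expression $A_{u,v}$, Minkowski's inequality
gives
\[
Q\big(\psi_1(D)f,\psi_2(D)f\big)^{1/2}\lesssim
s\,\|f\|_4^2\iint(1+|t|)^{-3/2}(1+|t'|)^{-3/2}\,dt\,dt'\lesssim s\,\|f\|_4^2.
\]
This is \eqref{goal}, and the proof of Theorem \ref{thm:main} is complete. \qed

\begin{rem}
The power of the logarithm in Proposition \ref{prop:L4} cannot be lowered. For
radial $f$ one has $\Pi_{2k+1}f=(2\pi)^{-1}\langle f,\varphi_k\rangle\varphi_k$,
so $\|\Pi_{2k+1}\|_{4\to4}\gtrsim\|\varphi_k\|_4\|\varphi_k\|_{4/3}$. For large
$k$ these two norms are comparable to $k^{-1/4}(\log k)^{1/4}$ and $k^{1/4}$,
respectively \cite[\S1.5]{Th93}. Hence $\|\Pi_\mu\|_{4\to4}$ is comparable to
$(\log\mu)^{1/4}$ for large eigenvalues $\mu$.
\end{rem}

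\end{document}
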